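\documentclass[11pt]{amsart}
\usepackage[text={6.1in,8.5in},centering]{geometry}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{thmA}{Theorem}
\renewcommand{\thethmA}{\Alph{thmA}}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem*{defn}{Definition}
\newtheorem{question}[thm]{Question}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\osc}{osc}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\ff}{\mathfrak{f}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\eps}{\varepsilon}

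\begin{document}
\title{Wrapping maps and Lipschitz quotients of nilpotent groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A wrapping map is a Lipschitz map whose Jacobian has positive average on large balls. Manin and Young asked whether two simply connected nilpotent Lie groups related by such a map must be isomorphic. We treat the case in which the asymptotic cone of the target is rigid in the sense of Tanaka. In this case every wrapping map, however much it folds, has a limit of translates which is a quasi-isometry. Under a rank condition on the lower half of the layers, which in step three is just rigidity, we construct an isomorphism directly. The proof also allows a domain of larger dimension: if such a group is a Lipschitz quotient of a nilpotent group, then it is an algebraic quotient. The main tool is a regularity theorem for Lipschitz maps near an extreme point of their set of large-scale derivatives.
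\end{abstract}
\maketitle

\section{Introduction}

\subsection{Background}
How much topology can a Lipschitz map of large degree detect? Let $G$ be a simply connected nilpotent Lie group with a left-invariant Riemannian metric, and let $Y$ be an oriented Riemannian manifold of the same dimension. A Lipschitz map $f:G\to Y$ is a \emph{wrapping map}, or has \emph{positive asymptotic degree}, if
\[\limsup_{R\to\infty}\frac1{\vol B_R}\int_{B_R}f^*d\vol_Y>0.\]
Gromov \cite[2.41]{Gr} introduced this notion for $G=\RR^n$. Berdnikov, Guth and Manin \cite{BGM} proved that if $\RR^n$ wraps a closed manifold $Y$, then $H^*(Y;\RR)$ embeds in $\Lambda^*\RR^n$, and that there is no other obstruction when $Y$ is formal and simply connected. They asked whether a non-formal manifold can be wrapped. Manin and Young \cite{MY} have shown that it can. So for simply connected targets, wrapping maps respect the cohomology ring but not the whole real homotopy type.

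For a nilmanifold, the real homotopy type is the Lie algebra. Here Manin and Prywes \cite{MP} showed that $\RR^n$ wraps only tori, and Manin and Young posed the general problem.

\begin{question}[{\cite[\S1.3]{MY}}]\label{q}
If there is a wrapping map $G\to H$ between simply connected nilpotent Lie groups, are $G$ and $H$ isomorphic?
\end{question}

This contains the quasi-isometric classification of nilpotent groups. Quasi-isometries preserve the asymptotic cone, by Pansu \cite{P83,P89}, and the real cohomology ring, by Shalom, Sauer, and Gotfredsen and Kyed \cite{Sh,Sa,GK}. According to \cite{MY}, two recent papers (references [15] and [16] there) prove that quasi-isometric simply connected nilpotent Lie groups are isomorphic. Manin and Young point out that the older obstructions apply to wrapping maps, while the new arguments are not known to. They also show that Lipschitz maps in general are flexible: there are quasi-isometric embeddings of nilpotent groups that correspond to no homomorphism.

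\subsection{Main results}
From now on $G$ and $H$ are simply connected nilpotent Lie groups. Let $s$ be the step of $H$, and let $\fh_\infty=V_1\oplus\dots\oplus V_s$ be the graded Lie algebra associated to the lower central series of $\fh$.

\begin{defn}
The layer $V_j$ is \emph{rigid} if for every nonzero $Y\in V_j\otimes\CC$, the map $\ad Y$ on $\fh_\infty\otimes\CC$ has rank at least $2$. The group $H$ is \emph{rigid} if $V_1$ is rigid. It is \emph{strongly rigid} if $s\ge2$ and $V_j$ is rigid for all $j\le s/2$.
\end{defn}

By \cite{DR,OW}, $H$ is rigid exactly when the Tanaka prolongation of $\fh_\infty$ is finite-dimensional. Both conditions depend only on the asymptotic cone, and both are Zariski open in any family of graded brackets. They coincide when $s\le3$.

A \emph{translate} of $f:G\to H$ is a map $y\mapsto f(x)^{-1}f(xy)$.

\begin{thmA}\label{A}
If $H$ is rigid and $f:G\to H$ is a wrapping map, then some locally uniform limit of translates of $f$ is a quasi-isometry.
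\end{thmA}

Combined with the quasi-isometric classification quoted above, Theorem \ref{A} answers Question \ref{q} positively for every rigid $H$. We do not use that classification anywhere else. In the strongly rigid case we build the isomorphism ourselves.

\begin{thmA}\label{B}
If $H$ is strongly rigid and there is a wrapping map $G\to H$, then $G\cong H$.
\end{thmA}

Since the proof never inverts $f$, it also applies when $G$ is larger than $H$. Call a Lipschitz map $f:G\to H$ a \emph{Lipschitz quotient} if there is a $C$ such that for all $x\in G$ and $h\in H$, some $x'\in G$ satisfies
\[\operatorname{dist}(f(x'),h)\le C,\qquad \operatorname{dist}(x,x')\le C\operatorname{dist}(f(x),h)+C.\]
This is a coarse version of the notion from \cite{BJLPS}.

\begin{thmA}\label{C}
Let $H$ be strongly rigid. There is a Lipschitz quotient $G\to H$ if and only if there is a surjective homomorphism $G\to H$.
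\end{thmA}

Thus for these targets, quotients have none of the flexibility that \cite{MY} found for embeddings.

\begin{ex}
Free nilpotent groups are strongly rigid, apart from the abelian ones and the three-dimensional Heisenberg group. Indeed, a nonzero element of a free Lie algebra commutes only with its multiples. The unitriangular $n\times n$ matrices are strongly rigid for $n\ge4$: using the diagonal torus, it suffices to check root vectors, and one of degree $j$ has rank $n-1-j$. The theorems apply equally to every group with one of these cones.

For two groups which the cone cannot distinguish, let $\ff$ and $\ff'$ be free of step three on $X,Y$ and $X',Y'$. Put $\fg=\ff\oplus\ff'$, and form $\fh$ by adding the bracket $[X,X']=Z$, where $Z\ne0$ is central in $\ff$. Both have the strongly rigid cone $\fg$. An isomorphism could be normalized to be the identity modulo commutators. It would then give $P\in\RR[X,Y]$ with $[X,P]=-Z$ and $[Y,P]=0$, which is impossible. So neither group wraps the other.
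\end{ex}

We do not settle Question \ref{q} in general. It remains open for groups which are not rigid; \S\ref{S:rest} explains where our argument stops.

\subsection{Proof ideas}
As in \cite{BGM}, we study $f$ on many scales at once. At scale $r$, the bracket of $\fh$ differs from that of $\fh_\infty$ by $O(1/r)$. Pansu's theorem says that $f$ is usually close to a homomorphism of cones, but it gives no rate, and so it cannot see this difference. We need to bring the deviation of $f$ from a linear map down from $o(r)$ to $r^{o(1)}$.

The equation we use is that $f$ takes closed curves to closed curves. When $V_1$ is rigid, its linearization has only polynomial solutions. This gives the desired rate on any ball all of whose large sub-balls are \emph{good}, meaning that $f$ is fairly close to linear on them. The difficulty is that every large ball might contain sparse bad balls at every intermediate scale. For $C^2$ quasiconformal maps of the cone this is excluded by \cite{CO}, but our limit maps are only Lipschitz, and they may fold or collapse.

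We therefore choose where to look. The large-scale derivatives of $f$ form a compact set, and we pick the element $A$ which maximizes the Jacobian plus a small multiple of the squared norm. The Jacobian term keeps $A$ invertible. Maximality produces a function $\phi$ which is, to leading order, a divergence, and which dominates the squared distance of the derivative from $A$. Now suppose bad balls persist where the average derivative is near $A$, and zoom in on a largest one. The average of $\phi$ then decays at large scales. On the other hand, $\phi$ controls the nonlinear terms of the equation, and this forces a renormalized limit of $\phi$ to be a nonzero polynomial. The two facts are incompatible.

The stability of gradients near extreme points is a familiar principle for differential inclusions; see Kirchheim \cite{Ki}. For quasi-isometries, the convex hull of the large-scale derivatives is studied in \cite{MST}. Our compactness arguments follow the pattern of Evans \cite{Ev} and Simon \cite{Si}.

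\subsection{Structure of the paper}
In \S\ref{S:blow} we fix notation and choose $A$. In \S\ref{S:lin} we solve the linearized equation, and in \S\ref{S:decay} we deduce a decay estimate on good balls. In \S\ref{S:conc} we rule out a largest bad ball. The three theorems are proved in \S\ref{S:proofs}.

\section{Blow-downs and an extreme derivative}\label{S:blow}

\subsection{Rescaling}
We identify groups with their Lie algebras by the exponential map. Write $\fg=\bigoplus W_i$ and $\fh=\bigoplus V_i$, where the $i$th summand is the orthogonal complement of the $(i+1)$st term of the lower central series in the $i$th. The first-layer component of $x$ is written $\bar x$; the map $x\mapsto\bar x$ is a homomorphism. Likewise $\bar f$ is the first-layer component of a map $f$, and $\bar T:W_1\to V_1$ is the first layer of a graded homomorphism $T$.

Let $\delta_r$ multiply the $i$th layer by $r^i$, and let $G_r$ be $\fg$ with the bracket $\delta_r^{-1}[\delta_rX,\delta_rY]$. The group law of $G_r$ is polynomial in $1/r$, and its limit is that of the Carnot group $G_\infty$. Put $Q=\sum i\dim W_i$. Let $d_r$ be the Carnot--Carath\'eodory metric on $G_r$ with horizontal space $W_1$. Then $\delta_r:(G_r,rd_r)\to(G,d_1)$ is an isometric isomorphism. The notation $B(x,r)$ refers to closed balls for $d_1$ or $d_\infty$. We define $H_r$ in the same way. If $\chi\in C_c^\infty(\fg)$, then $\chi\circ\delta_r^{-1}$ has Riemannian gradient $O(1/r)$ on $G$.

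We use the following standard facts.
\begin{enumerate}
\item[(F1)] As $r\to\infty$, both $d_r$ and the rescaled Riemannian distance $r^{-1}\operatorname{dist}(\delta_r\cdot,\delta_r\cdot)$ converge to $d_\infty$ uniformly on compact sets, and their balls of a fixed radius about $0$ stay in a compact set \cite{P83,Br}.
\item[(F2)] A Lipschitz map $F$ between Carnot groups takes horizontal curves to horizontal curves. At almost every $y$, the maps $\delta_t^{-1}(F(y)^{-1}F(y\delta_t\cdot))$ converge as $t\to0$ to a graded homomorphism $DF(y)$ \cite{P89}.
\item[(F3)] If $\Psi$ is a Lipschitz self-map of a Carnot group, $\Omega$ is bounded and open, and $\chi$ is a test function supported off $\Psi(\partial\Omega)$, then
\[\textstyle\int_\Omega(\chi\circ\Psi)\det D\Psi=\int\chi\deg(\Psi,\Omega,\cdot).\]
\item[(F4)] The horizontal gradient $\nabla$ on a Carnot group satisfies the $L^2$ Poincar\'e inequality on balls and the local Rellich theorem \cite{HK}.
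\end{enumerate}
Fact (F3) follows from the area formula \cite{Ma} as in the Euclidean case. Almost every value has finitely many preimages, $D\Psi$ is invertible at each of them, and the local degree there is the sign of its determinant.

\subsection{The set of derivatives}
For a Lipschitz map $f:G\to H$, put
\[f_{x,r}(y)=\delta_r^{-1}\bigl(f(x)^{-1}f(x\delta_ry)\bigr).\]
If $r_n\to\infty$, then by (F1) a subsequence of $f_{x_n,r_n}$ converges locally uniformly to a $\Lip(f)$-Lipschitz map $G_\infty\to H_\infty$. We call the limit a \emph{blow-down} of $f$. The set $\cF$ of all blow-downs is compact and is closed under $F\mapsto F_{y,t}$. Let $\cK\subset\cF$ be the compact set of those blow-downs which are graded homomorphisms. By (F2), $DF(y)\in\cK$ for every $F\in\cF$ and almost every $y$.

\begin{lem}\label{nondeg}
If $f$ is a wrapping map, then $\cK$ contains an isomorphism. If $f$ is a Lipschitz quotient, then every element of $\cK$ is surjective.
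\end{lem}
\begin{proof}
For the second statement, apply the definition with $x=x_n$ and $h=f(x_n)\delta_{r_n}z$. It shows that every $z$ lies in the image of every blow-down.

For the first, let $m$ be the Riemannian Jacobian of $f$, and choose $R_n\to\infty$ realizing the positive asymptotic degree. We may assume that $f_{0,R_n}\to F$ and that $m\circ\delta_{R_n}\to m_\infty$ weak-$*$ in $L^\infty$. By (F1), $m_\infty\ne0$. Choose a Lebesgue point $y$ of $m_\infty$ at which $m_\infty(y)\ne0$ and $T=DF(y)$ exists. Fix a test function $\chi$ of integral one. A diagonal argument gives $x_n$ and $r_n\to\infty$ such that $f_{x_n,r_n}\to T$ and
\[r_n^{-Q}\int\chi_n\,f^*d\vol_H\to m_\infty(y),\qquad\text{where }\chi_n(x)=\chi(\delta_{r_n}^{-1}(x_n^{-1}x)).\]
Suppose a nonzero $\xi\in V_1^*$ vanishes on the image of $\bar T$. Write $d\vol_H=d\xi(\bar h)\wedge\sigma$ with $\sigma$ left-invariant. Since $H$ is unimodular, $\sigma$ is closed. So
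\[\int\chi_n\,f^*d\vol_H=-\int\xi\bigl(\bar f-\bar f(x_n)\bigr)\,d\chi_n\wedge f^*\sigma=o(r_n)\cdot O(r_n^{Q-1}),\]
a contradiction. Hence $\bar T$ is onto. Then so is $T$, and the dimensions agree.
\end{proof}

From now on $f$ is either a wrapping map or a Lipschitz quotient. In the first case, fix an isomorphism $T_0\in\cK$ and put $J(T)=\det(T_0^{-1}T)$. In the second case put $J=0$. Using the Hilbert--Schmidt norm, choose $\eta>0$ so that $\eta|\bar T|^2\le1/2$ on $\cK$. Let
\[A\in\cK\quad\text{maximize}\quad J(T)+\eta|\bar T|^2.\]
Then $A$ is surjective. For a wrapping map, $J(A)\ge1/2$ and $A$ is an isomorphism. Expanding the square gives
\begin{equation}\label{gap}
J(A)-J(T)-2\eta\langle\bar A,\bar T-\bar A\rangle\ge\eta|\bar T-\bar A|^2\qquad\text{for all }T\in\cK.
\end{equation}
The entries of a graded homomorphism are polynomials in those of its first layer, so also
\begin{equation}\label{Jlip}
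|J(T)-J(A)|\le C|\bar T-\bar A|\qquad\text{for all }T\in\cK.
\end{equation}

\section{The linearized equation}\label{S:lin}

In this section and the next, we use only that $A:\fg_\infty\to\fh_\infty$ is a surjective graded homomorphism. Fix $j$ such that $V_j$ is rigid. For $w:G_\infty\to V_j\oplus\dots\oplus V_s$ and $X\in W_1$, put
\[\nabla^A_Xw=Xw+[AX,w]=\Ad_{A(x)}^{-1}X\bigl(\Ad_{A(x)}w\bigr).\]
Let $\mathcal Dw$ be the part of $\nabla^Aw$ lying in the layers above $V_j$. Its components are $Xw_{i+1}+[AX,w_i]$ for $j\le i<s$.

The next lemma is a version of the classical finite type criterion \cite{Ta,DR,OW}. We include a proof because we need it for higher layers and for non-injective $A$.

\begin{lem}\label{finite}
There is a $k$ such that for all $X_1,\dots,X_k\in W_1$, each component of $X_1\cdots X_kw$ is obtained by applying a left-invariant differential operator to $\mathcal Dw$.
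\end{lem}
\begin{proof}
Let $\mathcal U$ be the complexified enveloping algebra of $\fg_\infty$. Let $\cC$ be the left $\mathcal U$-module whose generators are the components of $w$ and whose relations are the components of $\mathcal Dw$. Putting $w_i$ in degree $-i$ makes $\cC$ graded. It suffices to show that $\dim\cC<\infty$, since then all elements of large degree vanish. Suppose instead that $\dim\cC=\infty$.

List a homogeneous basis $Z_1,\dots,Z_m$ of $[\fg_\infty,\fg_\infty]$ in order of non-increasing degree. Put $\cC_0=\cC$ and $\cC_l=\cC_{l-1}/Z_l\cC_{l-1}$; note that $Z_l$ acts centrally on $\cC_{l-1}$. We claim that every $\cC_l$ is infinite-dimensional. If $\cC_l$ is the first which is not, then by the graded Nakayama lemma, $\cC_{l-1}$ is a finitely generated $\CC[Z_l]$-module of positive rank. So $\cC_{l-1}/(Z_l-1)\cC_{l-1}$ is a nonzero finite-dimensional representation in which $Z_l$ acts as the identity. But $Z_l$ is a sum of commutators and has trace zero.

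Thus $\cC_m$ is a finitely generated, infinite-dimensional module over the symmetric algebra of $W_1\otimes\CC$. Its support contains a nonzero complex covector $\xi$, and so $\cC$ maps onto the character $\xi$. This means that there are $Y_i\in V_i\otimes\CC$, not all zero, such that
\[\xi(X)Y_{i+1}+[AX,Y_i]=0\qquad(X\in W_1\otimes\CC,\ j\le i\le s),\]
where $Y_{s+1}=0$. We have $Y_j\ne0$, since otherwise all the $Y_i$ would vanish. On the span of the $Y_i$, the operators $\ad AX$ are multiples of a single operator. Since $AW_1$ generates $\fh_\infty$, it follows that $[\fh_\infty,Y_j]\subset\CC Y_{j+1}$. This contradicts the rigidity of $V_j$.
\end{proof}

A distribution killed by all horizontal derivatives of order $k$ is a polynomial \cite[Ch.~1]{FS}. In particular, all solutions of $\mathcal Dw=0$ are polynomials.

We also need a form of this statement which mentions only the lowest layer. A \emph{loop} is a closed path $\gamma:[0,1]\to G_\infty$, based at $0$, made of finitely many horizontal segments. For continuous $v:G_\infty\to V_j$, define the Riemann--Stieltjes integral
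\[I_\gamma v(z)=\int_0^1\Ad_{A\gamma(t)}\,d\bigl[v(z\gamma(t))\bigr].\]

\begin{lem}\label{loops}
If $I_\gamma v$ is constant for every loop $\gamma$, then $v$ is a polynomial.
\end{lem}
\begin{proof}
Fix $z$ and put $v'=v(z\,\cdot)-v$. Then $I_\gamma v'(0)=0$ for every loop. Hence
\[w(y)=\Ad_{A(y)}^{-1}\Bigl(v'(0)+\int_\sigma\Ad_{A\sigma}\,dv'\Bigr)\]
does not depend on the broken horizontal path $\sigma$ from $0$ to $y$. Integration by parts bounds the integral over a short path by a multiple of the oscillation of $v'$, so $w$ is continuous. We have $w_j=v'$, and $dw+[AX,w]\,dt=dv'$ along any line in a direction $X\in W_1$. So $\mathcal Dw=0$ as a distribution, and Lemma \ref{finite} gives $X_1\cdots X_kv'=0$. Since $z$ was arbitrary, the distribution $X_1\cdots X_kv$ is left-invariant, and therefore constant. Thus all horizontal derivatives of $v$ of order $k+1$ vanish.
\end{proof}

\section{A decay estimate}\label{S:decay}

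In this section we show that a map which is roughly linear on all large sub-balls of a ball is in fact very close to linear.

\subsection{Measuring oscillation}
A function on $G$ is \emph{affine} if it has the form $c+T\bar x$; we call $T$ its slope. For a continuous vector-valued function $u$ on $G$, put
\[\beta(y,r)=\min_{p\text{ affine}}\ \max_{B(y,r)}|u-p|.\]
The projection of $B(y,r)$ to $W_1$ is a Euclidean ball of radius $r$. So the slopes of best approximations on $B(y,r)$ and $B(y,2r)$ differ by at most $2\beta(y,2r)/r$ in operator norm. Summing over dyadic scales, we get for $r\le\rho$
\begin{equation}\label{chain}
\frac{\osc_{B(y,r)}u}{r}\le C\,\frac{\osc_{B(y,\rho)}u}{\rho}+C\sum_{i\ge0,\ 2^{-i}\rho\ge r}\frac{\beta(y,2^{-i}\rho)}{2^{-i}\rho}.
\end{equation}
We call $B(y,r)$ a \emph{sub-ball} of $B(x,\rho)$ if $d_1(x,y)+r\le\rho$.

\subsection{Endpoints of paths}
For a Lipschitz path $g:[0,1]\to\fh$, let $E_r(g)$ be the endpoint of the path in $H_r$ which starts at $0$ and has left logarithmic derivative $\dot g$. Solving this equation one layer at a time shows that each component of $E_r(g)$ is a finite sum of iterated integrals of components of $g$, with coefficients polynomial in $1/r$. For each $i$, integrating first in $t_i$ gives
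\begin{equation}\label{iter}
\Bigl|\int_{t_1<\dots<t_m}dg^1(t_1)\cdots dg^m(t_m)\Bigr|\le2\|g^i\|_\infty\prod_{l\ne i}\|\dot g^l\|_{L^1}.
\end{equation}
This lets us linearize $E_r$ along perturbations which are small only in the uniform norm.

\begin{lem}\label{endpoint}
Let $\gamma$ be a loop, and let $r_n\to\infty$ and $0<\lambda_n\to0$. Let $q_n,g_n,e_n$ be Lipschitz paths in $\fh$. Suppose that $\dot q_n\to\frac d{dt}\bar A\bar\gamma$ in $L^\infty$, that $g_n\to g$ uniformly, that $\lambda_n\|\dot g_n\|_\infty$ is bounded, and that $\|\dot e_n\|_\infty=o(\lambda_n)$. Then
\[E_{r_n}(q_n+\lambda_ng_n+e_n)=E_{r_n}(q_n)+\lambda_n\int_0^1\Ad_{A\gamma}\,dg+o(\lambda_n).\]
\end{lem}
\begin{proof}
Expand each iterated integral multilinearly. The terms containing $e_n$ are $o(\lambda_n)$.

Consider a term with at least two factors $\lambda_ng_n$. Given $\eps>0$, fix a smooth $\tilde g$ with $\|g_n-\tilde g\|_\infty\le\eps$ for large $n$. By \eqref{iter}, replacing one of these factors by $\lambda_n\tilde g$ changes the term by at most $C\eps\lambda_n$. Applying \eqref{iter} to a second such factor shows that the new term is at most $C(\tilde g)\lambda_n^2$. So the original term is $o(\lambda_n)$.

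The terms with exactly one such factor add up to $\lambda_nL_n(g_n)$. By \eqref{iter}, the linear maps $L_n$ are uniformly bounded in the uniform norm. On smooth paths they converge to the derivative of $E_\infty$ at $\bar A\bar\gamma$. Since $A\gamma$ is closed, this derivative is $\tilde g\mapsto\int\Ad_{A\gamma}d\tilde g$. Therefore $L_n(g_n)\to\int\Ad_{A\gamma}dg$.
\end{proof}

\subsection{The estimate}
Let $\psi:G\to H$ be smooth, and split $\omega=\psi^{-1}d\psi$ into $V_i$-valued forms $\omega_i$. We say that $\psi$ is \emph{prepared at level $j$} if there are left-invariant forms $\theta_1,\dots,\theta_j$ and a function $u:G\to V_j$ such that
\[\theta_1=d(\bar A\bar x),\qquad\omega_i=\theta_i\ \ (i<j),\qquad\omega_j=\theta_j+du.\]
Every smooth map is prepared at level $1$, with $u=\bar\psi-\bar A\bar x$.

\begin{prop}\label{decay}
Let $V_j$ be rigid, let $\psi$ be prepared at level $j$, and let $0<a\le1/2$. If $j=1$, assume that $\psi$ is Lipschitz. Then there are $C,\tau>0$ with the following property.

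Let $B=B(x,\rho)$. Put $\Lambda=1+\Lip\psi$ if $j=1$, and $\Lambda=1+\max_B|\omega|$ if $j\ge2$. Let $b\ge\Lambda^4$. If $j=1$, assume that $\osc_{B(y,r)}u\le\tau r$ for every sub-ball of $B$ of radius $r\ge b$. Then
\begin{equation}\label{camp}
\beta(y,r)\le C\bigl(b^{1-a}r^a+(r/\rho)^{3/2}\beta(x,\rho)\bigr)
\end{equation}
for all $y\in B(x,\rho/2)$ and $r\le\rho/2$. Consequently, by \eqref{chain},
\begin{equation}\label{holder}
\osc_{B(y,r)}u\le C\bigl(b^{1-a}r^a+(r/\rho)\osc_Bu\bigr).
\end{equation}
\end{prop}
\begin{proof}
Suppose \eqref{camp} fails with $C=n$ and $\tau=1/n$, for every $n$. We suppress the dependence of $B$, $\Lambda$ and $b$ on $n$.

\emph{Choosing a ball.} For a sub-ball $B(y,r)$, put $\rho_y=\rho-d_1(x,y)$ and
\[\mu(y,r)=b^{1-a}r^a+(r/\rho_y)^{3/2}\beta(x,\rho).\]
Since $\beta(y,r)\le C\Lambda r$, the supremum $\Theta_n$ of $\beta/\mu$ over all sub-balls is finite. By assumption $\Theta_n\to\infty$. Choose a sub-ball with
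\[\beta_n:=\beta(y_n,r_n)\ge\tfrac12\Theta_n\mu(y_n,r_n).\]
From $\beta_n\le\beta(x,\rho)$ we get $r_n/\rho_{y_n}\to0$. From $\beta_n\le C\Lambda r_n$ we get
\[r_n^{1-a}\ge c\,\Theta_nb^{1-a}/\Lambda\ge c\,\Theta_n\Lambda.\]
Hence
\begin{equation}\label{large}
r_n/\Lambda\to\infty\qquad\text{and}\qquad\beta_n/\Lambda\to\infty.
\end{equation}
If $j=1$, then $\Lambda$ is fixed, and so also $r_n/b\to\infty$.

Let $p_n$ be a best affine approximation to $u$ on $B(y_n,r_n)$, with slope $T_n$. Put $\lambda_n=\beta_nr_n^{-j}$. We claim that
\begin{equation}\label{small}
\lambda_n\to0\qquad\text{and}\qquad r_n^{1-j}T_n\to0.
\end{equation}
If $j=1$, both are $O(1/n)$ by the assumption on sub-balls. If $j\ge2$, both are $O(\Lambda/r_n)$.

\emph{Passing to a limit.} Define $v_n(z)=\beta_n^{-1}(u-p_n)(y_n\delta_{r_n}z)$ on $G_{r_n}$. Fix $K\ge1$. For large $n$, every ball $B(y,tr_n)$ with $y\in B(y_n,Kr_n)$ and $t\le K$ is a sub-ball of $B$, and
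\[\beta(y,tr_n)\le\Theta_n\mu(y,tr_n)\le6\max(t^a,t^{3/2})\beta_n.\]
Comparing best approximations on successive dyadic balls about $y_n$ gives $|v_n|\le CK^{3/2}$ on the ball of radius $K$. Then \eqref{chain}, applied to $u-p_n$, gives local $a$-H\"older bounds for $v_n$ which are uniform in $n$. By (F1), a subsequence converges locally uniformly to a continuous $v:G_\infty\to V_j$, with $|v|\le CK^{3/2}$ on $B(0,K)$.

On the unit ball, each $v_n$ is at distance exactly $1$ from the affine functions, so $v$ is not affine. A polynomial with this growth is affine. By Lemma \ref{loops}, we will have a contradiction once we show that $I_\gamma v$ is constant for every loop $\gamma$.

\emph{The limiting equation.} We first deform $\gamma$ to a closed path in $G_{r_n}$. By the theorems of Chow and Sard, there is a broken horizontal path $\sigma$ at which the endpoint in $G_\infty$ is a submersive function of the signed lengths of the segments. Append $\sigma$ and then its reverse to $\gamma$; this does not change $I_\gamma$. By the implicit function theorem, we can adjust the lengths in the first copy of $\sigma$ to get closed horizontal paths $\gamma_n$ in $G_{r_n}$. Their velocities $c_n:[0,1]\to W_1$ converge in $L^\infty$ to that of $\gamma$.

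Fix $z$ and put $g_n(t)=v_n(z\gamma_n(t))$, where the product is taken in $G_{r_n}$. The curve $\Gamma_n(t)=y_n\delta_{r_n}(z\gamma_n(t))$ is closed, and it lies in $B$ for large $n$. So $\delta_{r_n}^{-1}\psi(\Gamma_n)$ is a closed curve in $H_{r_n}$. Its logarithmic derivative is
\[\sum_ir_n^{1-i}\omega_i(c_n)=\underbrace{\sum_{i\le j}r_n^{1-i}\theta_i(c_n)+r_n^{1-j}T_nc_n}_{\dot q_n}+\lambda_n\dot g_n+\underbrace{\sum_{i>j}r_n^{1-i}\omega_i(c_n)}_{\dot e_n}.\]
By \eqref{small}, $\dot q_n\to\frac d{dt}\bar A\bar\gamma$. By \eqref{large}, $|\dot e_n|\le C\Lambda r_n^{-j}=o(\lambda_n)$. Finally, $\lambda_n|\dot g_n|\le C\Lambda r_n^{1-j}$, which is bounded. Lemma \ref{endpoint} now gives
\[0=E_{r_n}(q_n)+\lambda_nI_\gamma v(z)+o(\lambda_n).\]
Since $q_n$ does not depend on $z$, neither does $I_\gamma v(z)$.
\end{proof}

\section{No concentration at the extreme derivative}\label{S:conc}

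Here we use the maximality of $A$. If we zoom in on a largest bad ball, Proposition \ref{decay} will tell us that the limit is H\"older close to $A$ at large scales. We show that such a limit is trivial.

\begin{prop}\label{nobubble}
Let $H$ be rigid, let $F\in\cF$, and put $u=\bar F-\bar A\bar x$. Suppose that $\osc_{B(y,r)}u\le C\sqrt r$ for all $y\in G_\infty$ and $r\ge1$. Then $u=0$.
\end{prop}
\begin{proof}
By \eqref{gap}, almost everywhere
\[\phi:=J(A)-J(DF)-2\eta\langle\bar A,\nabla u\rangle\ge\eta|\nabla u|^2.\]
Put
\[\Phi(r)=\sup_yr^{-Q}\int_{B(y,r)}\phi.\]
Suppose that $u\ne0$. Since $u(0)=0$, this means that $\Phi(r)>0$ for all $r$.

\emph{Two identities.} Consider any $y_n$ and $r_n\to\infty$. Let $F_n=F_{y_n,r_n}$, with corresponding functions $u_n$ and $\phi_n$. On compact sets $u_n=O(r_n^{-1/2})$. If $\sigma$ is a horizontal path from $0$ to $x$, then $F_n(x)=E_\infty(\bar F_n\circ\sigma)$. So \eqref{iter} gives $F_n-A=O(r_n^{-1/2})$ on compact sets as well.

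Given $h_n\to0$ in $H_\infty$, define $w_n:G_\infty\to\fh_\infty$ by
\[h_nF_n(x)=A(x)\exp w_n(x).\]
Then $w_n\to0$ locally uniformly. The logarithmic derivative of the left side along $X\in W_1$ is $AX+Xu_n$. The formula for the derivative of $\exp$ gives
\[\nabla^A_Xw_n=\frac{\ad w_n}{1-e^{-\ad w_n}}\,Xu_n.\]
Taking $j=1$ in the definition of $\mathcal D$, we have on compact sets
\begin{equation}\label{pde}
|\nabla^Aw_n|\le C|\nabla u_n|,\qquad|\mathcal Dw_n|\le C|w_n||\nabla u_n|.
\end{equation}

Next, there is a left-invariant differential operator $L$ such that, for every test function $\chi$ and a ball $B'$ containing its support in its interior,
\begin{equation}\label{div}
\int\chi\phi_n=\int\chi\,Lw_n+O\Bigl(\int_{B'}|w_n|\bigl(|w_n|+|\nabla u_n|\bigr)\Bigr)
\end{equation}
for large $n$. The term of $\phi_n$ involving $\nabla u_n$ has this form, because $\nabla u_n=\nabla\bar w_n$. The Jacobian term appears only when $A$ is invertible. In that case apply (F3) to
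\[\Psi_n(x)=A^{-1}(h_nF_n(x))=x\exp(A^{-1}w_n(x)),\]
which has degree one over the support of $\chi$. We get
\[\int\chi\,\bigl(J(A)-J(DF_n)\bigr)=\int_{B'}(\chi\circ\Psi_n-\chi)\,J(DF_n).\]
Now expand $\chi\circ\Psi_n-\chi$ to first order in $w_n$, replace $J(DF_n)$ by $J(A)$ using \eqref{Jlip}, and integrate by parts. This proves \eqref{div}.

\emph{Choosing scales.} With $h_n=0$, \eqref{div} gives $\int\chi\phi_n=O(r_n^{-1/2})$. Since $\phi\ge0$, we conclude that $\Phi(r)=O(r^{-1/2})$. We can therefore choose $r_n\ge n$ at which $r^{1/4}\Phi(r)$ is at least half of its supremum over $[n,\infty)$. Put $\eps_n^2=\Phi(r_n)$. For suitable $y_n$, we then have
\begin{equation}\label{mass}
\int_{B(0,1)}\phi_n\ge\tfrac12\eps_n^2,\qquad\int_{B(0,K)}\phi_n\le2K^{Q-1/4}\eps_n^2\quad(K\ge1).
\end{equation}
In particular $\nabla u_n=O(\eps_n)$ in $L^2_{\mathrm{loc}}$.

\emph{The first-order term vanishes.} We show that $h_n$ can be chosen so that, along a subsequence,
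\begin{equation}\label{little}
w_n=o(\eps_n)\quad\text{in }L^2_{\mathrm{loc}}.
\end{equation}
Put $\tilde w_n=\Ad_{A(x)}w_n=\log(h_nF_n(x)A(x)^{-1})$. By \eqref{pde}, $\nabla\tilde w_n=O(\eps_n)$ in $L^2_{\mathrm{loc}}$ for any choice of $h_n$. If $m$ is small and $h_n$ is replaced by $\exp(-m)h_n$, then the new $\tilde w_n$ is pointwise at most $C|\tilde w_n-m|$ on compact sets.

Start from $h_n=0$ and make this replacement with $m$ equal to the mean of $\tilde w_n$ on $B(0,1)$. The Poincar\'e inequality then gives $\tilde w_n=O(\eps_n)$ in $L^2_{\mathrm{loc}}$. By Rellich's theorem, we may assume that $w_n/\eps_n\to v$ in $L^2_{\mathrm{loc}}$. By \eqref{pde}, $\mathcal Dv=0$. So $v$ is a polynomial, and $\nabla^Av=\nabla\bar v$ is the weak limit of $\nabla u_n/\eps_n$. By \eqref{mass},
\[\int_{B(0,K)}|\nabla^Av|^2\le CK^{Q-1/4}\qquad(K\ge1).\]
A polynomial satisfying this bound is zero. Hence $\Ad_{A(x)}v$ is a constant $\tilde v$. One more replacement, with $m=\eps_n\tilde v$, gives \eqref{little}.

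\emph{The second-order term vanishes.} By \eqref{mass}, a subsequence of $\phi_n/\eps_n^2$ converges to a nonzero measure $\nu\ge0$ with $\nu(B(0,K))\le CK^{Q-1/4}$. By \eqref{pde}, \eqref{div} and \eqref{little},
\[\mathcal D(w_n/\eps_n^2)\to0\qquad\text{and}\qquad L(w_n/\eps_n^2)\to\nu\]
as distributions. For $X_1,\dots,X_k\in W_1$, the operator $X_1\cdots X_kL$ is a combination of horizontal derivatives of order at least $k$. By Lemma \ref{finite}, it factors through $\mathcal D$. So $X_1\cdots X_k\nu=0$, and $\nu$ has polynomial density. Its growth bound then forces $\nu=0$, a contradiction.
\end{proof}

\section{Proofs of the main theorems}\label{S:proofs}

\subsection{The first layer}
We now combine the last two sections to get our regularity theorem.

\begin{thm}\label{regular}
Let $H$ be rigid, and let $f:G\to H$ be a wrapping map or a Lipschitz quotient. Then some limit $g$ of translates of $f$ satisfies
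\[\osc_{B(y,r)}(\bar g-\bar A\bar x)\le C_ar^a\]
for all $a>0$, $y\in G$ and $r\ge1$.
\end{thm}
\begin{proof}
Every Lipschitz map $G\to H$ is at bounded distance from a smooth Lipschitz map. Such a change affects neither the blow-downs nor the conclusion, so we assume that $f$ is smooth. Put $u=\bar f-\bar A\bar x$. Take $\tau$ from Proposition \ref{decay} with $j=1$ and $a=1/2$. Call $B(y,r)$ \emph{bad} if $\osc_{B(y,r)}u>\tau r$.

Since $A$ is a blow-down, there are $x_n$, $R_n\to\infty$ and $0<\eps_n\to0$ with $\osc_{B(x_n,3R_n)}u\le\eps_nR_n$. Bad sub-balls of $B(x_n,3R_n)$ have radius less than $\eps_nR_n/\tau$. Let $r_n$ be the supremum of the radii of the bad balls $B(y,r)$ satisfying
\begin{equation}\label{tent}
r\le R_n,\qquad d_1(y,x_n)\le R_n+\sqrt{rR_n},
\end{equation}
with $r_n=0$ if there are none. Then $r_n=o(R_n)$. We claim that $r_n$ is bounded.

If not, we may assume that $r_n\to\infty$. Let $y_n$ be the center of a bad ball satisfying \eqref{tent} whose radius is at least $r_n/2$. Let $\rho\le R_n$, and let $B(y,t)$ be a bad sub-ball of $B(y_n,\rho)$. If $t>r_n$, this ball violates \eqref{tent}, and so $\sqrt{tR_n}<\sqrt{r_nR_n}+\rho$. In every case,
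\begin{equation}\label{badsize}
t<2r_n+2\rho^2/R_n.
\end{equation}
We also know that $t<\eps_nR_n/\tau$. Using $\min(p,q)\le p^{3/4}q^{1/4}$, we obtain
\[t<b(\rho):=2r_n+\eps_n'\rho^{3/2}R_n^{-1/2},\qquad\text{where }\eps_n'=2(\eps_n/\tau)^{1/4}.\]

Put $\kappa(\rho)=\beta(y_n,\rho)/\rho$. Apply \eqref{camp} to $B(y_n,\rho)$ with $b=b(\rho)$. For a large fixed $K$, it gives
\[\kappa(\rho/K)\le\tfrac12\kappa(\rho)+C\sqrt{r_n/\rho}+C\sqrt{\eps_n'}\,(\rho/R_n)^{1/4}.\]
Let $\rho_n=\sqrt{r_nR_n}$. Summing over the scales $K^{-i}R_n\ge\rho_n$, we find
\[\sum_i\kappa(K^{-i}R_n)\le C\bigl(\eps_n+\sqrt{r_n/\rho_n}+\sqrt{\eps_n'}\bigr)\to0.\]
Since $\beta$ is monotone in the radius, \eqref{chain} shows that $\osc_{B(y_n,\rho_n)}u=o(\rho_n)$. By \eqref{badsize}, all bad sub-balls of $B(y_n,\rho_n)$ have radius less than $4r_n$. So \eqref{holder} gives
\[\osc_{B(y,r)}u\le C\sqrt{r_nr}+o(1)\,r\qquad\text{for }y\in B(y_n,\rho_n/2),\ r\le\rho_n/2.\]
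As $\rho_n/r_n\to\infty$, every limit of $f_{y_n,r_n}$ satisfies the hypothesis of Proposition \ref{nobubble}. Therefore $\osc_{B(y_n,r_n)}u=o(r_n)$. This contradicts the choice of $y_n$ and proves the claim.

So there is a fixed $b$ such that $B(x_n,R_n)$ has no bad sub-balls of radius at least $b$. Let $g$ be a limit of the translates of $f$ by $x_n$. By \eqref{holder}, $g$ satisfies the conclusion for $a=1/2$. In particular, for any $\tau'>0$, the oscillation of $\bar g-\bar A\bar x$ is at most $\tau'r$ on all balls of sufficiently large radius $r$. For any $a\le1/2$, we may thus apply \eqref{holder} to a smoothing of $g$ and let $\rho\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
Let $g$ be given by Theorem \ref{regular}. Every blow-down of $g$ has first layer $\bar A\bar x$. It preserves horizontal curves and fixes $0$, so it equals the isomorphism $A$.

If $g$ were not a quasi-isometric embedding, there would be pairs of points at distances $r_n\to\infty$ whose images are at distance $o(r_n)$. These would give a non-injective blow-down. Finally, $g_{0,r}\to A$, so a degree argument shows that the image of $g_{0,r}$ contains a fixed neighborhood of $0$ for large $r$. Hence $g$ is onto.
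\end{proof}

\subsection{The higher layers}
We straighten the remaining layers one at a time. This does not need another choice of extreme point, since Proposition \ref{decay} has no smallness assumption when $j\ge2$.

Call a smooth function or form on $G$ \emph{tame} if its norm on $B(0,R)$ is $O(R^a)$ for every $a>0$. Fix a test function $\chi$ of integral one. For a form $\alpha$, let $\langle\alpha\rangle_R$ be the left-invariant form obtained by averaging the coefficients of $\alpha$, in a left-invariant coframe, against $R^{-Q}\chi\circ\delta_R^{-1}$. For a $1$-form we have
\[d\alpha(X,Y)=X\alpha(Y)-Y\alpha(X)-\alpha([X,Y]).\]
Integrating the first two terms by parts gains a factor $1/R$. So for every tame $1$-form,
\begin{equation}\label{mean}
\langle d\alpha\rangle_R-d\langle\alpha\rangle_R\to0\qquad\text{as }R\to\infty.
\end{equation}

\begin{proof}[Proof of Theorems \ref{B} and \ref{C}]
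A surjective homomorphism is a Lipschitz quotient. Conversely, let $f$ be a wrapping map or a Lipschitz quotient. We will construct a homomorphism $\fg\to\fh$ which induces $\bar A$ on abelianizations. It is then surjective, and in the case of a wrapping map the dimensions agree.

Let $l=\lfloor s/2\rfloor$. We show by induction on $j\le l$ that there is a smooth $\psi:G\to H$ such that $\omega=\psi^{-1}d\psi$ is tame, $\omega_1=d(\bar A\bar x)$, and $\omega_1,\dots,\omega_j$ are left-invariant.

It is enough to find a map $\psi$, prepared at level $j$, for which $\omega$ and $u$ are tame. Indeed, the logarithmic derivative of $\psi\exp(-u)$ is
\[e^{\ad u}\omega-\frac{e^{\ad u}-1}{\ad u}\,du.\]
This is tame, and it agrees with $\omega-du$ in the first $j$ layers. For $j=1$, take a smoothing of the map from Theorem \ref{regular}.

Now let $2\le j\le l$, and suppose $\omega_1,\dots,\omega_{j-1}$ are left-invariant. The equation $d\omega+\frac12[\omega,\omega]=0$ shows that $d\omega_j$ is left-invariant. By \eqref{mean}, it is a limit of differentials of left-invariant forms. These form a finite-dimensional space, so $d\omega_j=d\theta_j$ for a left-invariant $\theta_j$. Thus $\omega_j=\theta_j+du$, and $\psi$ is prepared at level $j$.

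Fix $a<1/17$, and apply \eqref{camp} to $B(0,\rho)$ with $\rho=r^4$ and $b=\Lambda^4$. Here $\Lambda=O(\rho^a)$ and $\beta(0,\rho)=O(\rho^{1+a})$. For $r\ge2$ we get
\[\beta(0,r)\le C\bigl(\rho^{4a}r^a+r^{3/2}\rho^{a-1/2}\bigr)\le Cr^{17a}.\]
So the slopes of the best approximations on $B(0,r)$ converge to some $T$, with error $O(r^{17a-1})$. Since $a$ can be arbitrarily small, $u-T\bar x$ is tame. Absorbing $d(T\bar x)$ into $\theta_j$ completes the induction.

We now have $\omega=\theta+\alpha$, where $\theta$ is left-invariant and $\alpha$ is tame with values in the ideal $\mathfrak a=V_{l+1}\oplus\dots\oplus V_s$. This ideal is abelian, since $2(l+1)>s$. Hence
\[d\alpha+[\theta,\alpha]=-d\theta-\tfrac12[\theta,\theta].\]
By \eqref{mean}, the right side is the limit of $d\langle\alpha\rangle_R+[\theta,\langle\alpha\rangle_R]$. A linear map between finite-dimensional spaces has closed image, so the equation has a left-invariant $\mathfrak a$-valued solution $\alpha_0$. Then $\theta+\alpha_0$ is a left-invariant solution of the Maurer--Cartan equation. In other words, it is a Lie algebra homomorphism $\fg\to\fh$, and it induces $\bar A$.
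\end{proof}

\subsection{Degrees on balls}
Theorem \ref{B} has a finite form, analogous to \cite[Theorem 2.3]{BGM} but without a rate.

\begin{cor}
Let $H$ be strongly rigid, and let $G\not\cong H$ have the same dimension. Then $\int_{B_R}f^*d\vol_H=o(\vol B_R)$, uniformly over $1$-Lipschitz maps $f$ from the Riemannian ball $B_R\subset G$ to $H$.
\end{cor}
\begin{proof}
Otherwise there are such maps $f_n$, with $R_n\to\infty$, whose mean Jacobian is at least some $c>0$. Translate $f_n$ by a uniformly random point of $B_{R_n}$. By (F1) these balls form a F\o lner sequence, so a subsequence converges in law to a random $1$-Lipschitz map $g:G\to H$. Jacobians are weakly continuous, so the expected mean Jacobian of $g$ on each $B_R$ is at least $c$. By Fatou's lemma, $g$ is a wrapping map with positive probability. This contradicts Theorem \ref{B}.
\end{proof}

\section{Non-rigid groups}\label{S:rest}

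Some hypothesis is needed in Theorem \ref{A}. Take a minimal $0$--$1$ subshift which has two ergodic measures with different densities \cite{Ox}, and let $c$ lie strictly between the densities. If $(a_i)$ is generic for the denser measure, then $f'(t)=a_{\lfloor t\rfloor}-c$ defines a wrapping map $\RR\to\RR$. By minimality, every limit of translates of $f$ both rises and falls at a definite rate over arbitrarily long intervals, so none is a quasi-isometry.

This does not answer Question \ref{q}, and we know no counterexample to it. When $V_1$ is not rigid, as for filiform groups, jet groups, and groups whose cone has a Euclidean factor, the equation $\mathcal Dw=0$ has non-polynomial solutions. The derivative can then drift away from an extreme point on a sparse set, and the proofs of Propositions \ref{decay} and \ref{nobubble} break down. An extension of our method would need a replacement for \eqref{gap} which ignores this drift and still keeps $A$ invertible.

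\end{document}
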